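\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quotients and covers of moduli spaces of sheaves]{Symplectic
desingularization of quotients and Galois covers of moduli spaces of
sheaves on a K3 surface}
\author{Claude}
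\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a complex projective K3 surface $X$, a positive Mukai vector
$v=mv_0$ with $v_0$ primitive, and a $v$-generic polarization. The
moduli space $M=M_v$ of semistable sheaves is a projective symplectic
variety of dimension $v^2+2$. We assume throughout that
\begin{equation}\label{range}
m\ge 2,\qquad v_0^2=2g-2\ge 2,\qquad (m,v_0^2)\ne(2,2).
\end{equation}
In particular $v^2\ge16$. O'Grady's spaces $M_{2n}=M(2,0,2n)$ with
$n\ge3$ are the case $v=2(1,0,1-n)$.

O'Grady \cite{OG} asked whether $M_{2n}$ has a symplectic
desingularization. Kiem \cite{Kiem} showed that it has none when
$n\,e(X^{[n]})/(2n-3)\notin\zz$. This condition was removed in
\cite{CK,KL}, and Kaledin, Lehn and Sorger \cite{KLS} treated the whole
range \eqref{range} by proving that $M$ is locally factorial and
terminal. By Namikawa's work \cite{Nam2}, it follows that no smooth
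projective symplectic variety is birational to $M$. For the analogous
results on quiver varieties see \cite{BS}.

Such obstructions can disappear in a quotient or a cover. The variety
$\cc^4/\pm1$ has no symplectic desingularization, while its cover
$\cc^4$ and its quotient $(\cc^2/\pm1)^2$ both have one. In the compact
setting one should allow birational actions, since O'Grady's sixfold is
birational to the quotient of a smooth symplectic variety by a
birational involution \cite{MRS}.

\begin{question}\label{q}
Does some finite quotient or some Galois cover of $M$, in the birational
sense, have a symplectic desingularization?
\end{question}

We show that the answer is always negative. A \emph{symplectic model} of
a variety is a projective variety with symplectic singularities which is
birational to it. It is an \emph{orbifold model} if it has only quotient
singularities. For a finite group $G\subset\Bir(V)$, we write $V/G$ for
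any variety with function field $\cc(V)^G$.

\begin{theorem}\label{main}
Assume \eqref{range}.
\begin{enumerate}
\item Let $G\subset\Bir(M)$ be any finite group. Then $M/G$ has no
smooth symplectic model. It has no orbifold model either, except
possibly when $(m,v_0^2)=(3,2)$ and $G$ contains an involution acting
trivially on $H^2(M,\zz)$.
\item Let $V$ be a smooth projective variety with $K_V\equiv0$, and let
$G\subset\Bir(V)$ be any finite group. Then $V/G$ is not birational to
$M$.
\end{enumerate}
\end{theorem}

The earlier results concern smooth models and $G=1$. We deduce the
theorem from three propositions. A finite cover is \emph{quasi-\'etale}
if it is \'etale in codimension one.

\begin{proposition}\label{cover}
Every $\qq$-factorial symplectic model $Y$ of $M$ has a point $y$ such
that no quasi-\'etale cover of the analytic germ $(Y,y)$ is smooth or
has a small projective resolution.
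\end{proposition}

Let $\rho\ne1$ be an element of finite order in $\Bir(M)$ which
preserves the symplectic form. We call $\rho$ a \emph{reflection} if it
acts regularly on some terminal symplectic model with a fixed component
of codimension two.

\begin{proposition}\label{refl}
If $M$ has a reflection $\rho$, then $\rho^2=1$ and $(m,v_0^2)$ is
$(2,4)$ or $(3,2)$. In the second case $\rho$ acts trivially on
$H^2(M,\zz)$. A finite group of symplectic birational maps of $M$
contains at most one reflection.
\end{proposition}

\begin{proposition}\label{exc}
Let $\rho$ be a reflection. Then $M/\rho$ has no smooth symplectic
model. If $(m,v_0^2)=(2,4)$, it has no orbifold model.
\end{proposition}

Reflections of both types exist. They are the Prym involutions attached
to double covers of $\pp^1\times\pp^1$ and $\pp^2$. Carini \cite{Car}
studied their quotients and showed that the terminalizations have
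isolated singular points, and we use his observation for the type
$(3,2)$. For the type $(2,4)$ we find a pole of a stringy E-function,
following the idea of \cite{Kiem,CK}.

Since $M_{2n}$ has $m=2$, no exception occurs for O'Grady's spaces.

\begin{corollary}
For $n\ge3$, no quotient of $M_{2n}$ by a finite group of birational
maps is birational to a projective symplectic orbifold.
\end{corollary}

Section \ref{prelim} collects the tools. The propositions are proved in
sections \ref{scover}--\ref{sexc}, and the theorem in section
\ref{smain}.

\section{Preliminaries}\label{prelim}

We use the following facts about symplectic varieties.

\begin{itemize}
\item[(S1)] A symplectic variety has finitely many symplectic leaves. A
projective crepant birational morphism is generically finite on each
leaf, and its exceptional divisors have images of codimension two. Both
statements hold because the form on a subvariety is generically pulled
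back from its image \cite{Kal}. The variety is terminal if and only if
its singular locus has codimension at least four \cite{Nam1}.
\item[(S2)] Consider two birational $\qq$-factorial terminal projective
symplectic varieties. If one is smooth, so is the other
\cite{Nam2,Kaw}. If they are primitive, as is the case for models of
$M/G$, then they are locally trivial deformations of each other, and the
induced map on $H^2$ is a parallel transport operator
(\cite{BL} Theorem 6.16).
\item[(S3)] On a primitive symplectic variety of dimension $2d$, every
class $y\in H^2(\,\cdot\,,\cc)$ which is isotropic for the
Beauville--Bogomolov form satisfies $y^{d+1}=0$ (\cite{BL} \S5).
\end{itemize}
We also use $\qq$-factorial terminalizations and the equivariant minimal
model program \cite{BCHM}.

Let $f$ be a log resolution of a symplectic variety $Y$ with discrepancy
divisor $\sum a_jD_j$. Let $D_J^0$ be the set of points which lie on
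$D_j$ exactly for $j\in J$. The stringy E-function at $y\in Y$ is
$$E_{st}(Y,y)=\sum_J E\bigl(D_J^0\cap f^{-1}(y)\bigr)
\prod_{j\in J}\frac{q-1}{q^{a_j+1}-1},$$
where $E$ is the Hodge--Deligne polynomial and $q=E(\cc)$. It depends
only on the germ $(Y,y)$, and it is a polynomial at a Gorenstein
quotient singularity \cite{Bat}.

We identify $H^2(M,\zz)$ with $v^\perp$ by the Mukai isometry $\theta$
\cite{PR2}. A \emph{root} is an algebraic Mukai class of square $-2$.
All stability conditions lie in Bridgeland's component, and we write
their central charges as
$$Z_{\alpha,h}=-\la\alpha,\cdot\,\ra+\sqrt{-1}\,\la h,\cdot\,\ra .$$
Here $\alpha,h$ are real algebraic classes spanning a positive plane of
a fixed orientation, and no root is orthogonal to both. The component is
a covering space of the set of these charges \cite{Bri}.

We always take $h\perp v$ and consider only (semi)stable objects of
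phase $1$. These do not change when $\alpha$ varies with $h$ fixed.
Their classes $u$ satisfy $\la\alpha,u\ra>0$ and lie in the lattice
$\Lambda$ of algebraic classes orthogonal to $h$. The Hodge index
inequality holds in $\Lambda$, which has exactly one positive direction.
We recall the following.

\begin{itemize}
\item[(B1)] Semistable objects of class $u$ have a proper good moduli
space $M_\sigma(u)$ \cite{AHH}. It is nonempty if $u\in\Lambda$,
$u^2\ge-2$ and $\la\alpha,u\ra>0$. For generic $\sigma'$ near $\sigma$,
the space $M_{\sigma'}(v)$ is a normal projective variety. On it
$\theta(h)$ is nef and vanishes exactly on the curves contracted by
$M_{\sigma'}(v)\to M_\sigma(v)$ \cite{BM1}. There is a chamber in which
$M_\sigma(v)=M$.
\item[(B2)] Let $E=\bigoplus_{i=1}^rE_i^{\oplus n_i}$, with distinct
stable $E_i$ of classes $v_i$. The germ of $M_\sigma(u)$ at $E$ is the
germ at $0$ of the affine quiver variety with dimension vector $(n_i)$
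for the quiver with $v_i^2/2+1$ loops at $i$ and $\la v_i,v_j\ra$ edges
between $i$ and $j$. This isomorphism comes from an equivariant one on
Kuranishi spaces \cite{AS,Dav}. The leaves are the strata of fixed type
$(v_i,n_i)$ \cite{BS}.
\end{itemize}
When stable objects are dense, they form the smooth locus, and the leaf
of $E$ has codimension
\begin{equation}\label{codim}
(u^2+2)-\sum_i(v_i^2+2)=2+\sum_i\bigl(n_i\la v_i,u\ra-v_i^2-2\bigr).
\end{equation}

\begin{lemma}\label{CB}
In {\rm(B2)}, suppose that $u^2>0$ and $\la u,v_i\ra\ge0$ for all $i$.
Then $M_\sigma(u)$ is normal near $E$ and stable objects are dense
there, unless both some $n_i$ equals $1$ and $\Lambda$ contains an
isotropic class $w$ with $\la w,u\ra=1$.
\end{lemma}

\begin{proof}
Split the vertices into two nonempty sets, giving $u=u'+u''$. Suppose
$\la u',u''\ra\le1$. Then $u'^2=\la u',u\ra-\la u',u''\ra\ge-1$, so
$u'^2\ge0$, and likewise $u''^2\ge0$. By the Hodge index inequality and
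$u^2>0$, we get $\la u',u''\ra=1$, and one of $u',u''$ is isotropic.
That class has pairing $1$ with $u$.

In particular the quiver is connected, so the dimension vector lies in
the fundamental region. By \cite{CB1} Theorem 8.1, the general
representation is simple except in three cases. In the first, $u^2=0$.
In the other two, a single edge joins two parts of the quiver, and one
of its ends has dimension $1$. This is the situation just considered.
Outside these cases the quiver variety is reduced and normal by
\cite{CB1,CB2}.
\end{proof}

The next lemma adapts the wall-crossing of Bayer and Macr\`i \cite{BM2},
who treat primitive $v$. For $(m,v_0^2)=(2,2)$ see \cite{MZ}.

\begin{lemma}\label{model}
Let $Y$ be a symplectic model of $M$, and let $h$ be the class on $M$ of
an ample $\rr$-divisor on $Y$. Then $Y=M_\sigma(v)$ for some $\sigma$
with charge $Z_{\alpha,h}$ such that
\begin{equation}\label{min}
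u\in\Lambda,\quad u^2\ge-2,\quad \la\alpha,u\ra>0
\quad\Longrightarrow\quad\la v,u\ra\ge0 .
\end{equation}
For a suitable generic $\sigma'$ near $\sigma$, the variety
$M'=M_{\sigma'}(v)$ is isomorphic to $M$ in codimension one, compatibly
with $\theta$. If $Y$ is terminal, then $\Lambda\cap v^\perp$ contains
no roots and we may take $\alpha=v$.
\end{lemma}

\begin{proof}
The class $h$ is big and movable, and $Y$ is its ample model. Start with
a very general charge $Z_{\alpha_0,h_0}$ whose moduli space is $M$, and
put $h_t=(1-t)h_0+th$. For $t<1$ this class lies in the interior of the
movable cone.

Only finitely many classes of square $\ge-2$ are orthogonal to some
member of a given compact family of positive planes. Hence a very
general $\alpha$ close to $v$ satisfies \eqref{min} for all $h_t$,
$0\le t\le1$. Move $\alpha_0$ to $\alpha$, which does not change the
moduli space, and lift the path $Z_{\alpha,h_t}$ to a path $\sigma_t$.
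It meets finitely many walls. Every pairing with $v$ is divisible by
$m$, so by Lemma \ref{CB} each $M_{\sigma_t}(v)$ is normal with dense
stable locus.

Suppose that for $t$ slightly less than $t_0$, the variety
$M_{\sigma_t}(v)$ agrees with $M$ in codimension one, compatibly with
$\theta$. Its morphism to $M_{\sigma_{t_0}}(v)$ is birational, so by
(B1) the target is the ample model of $h_{t_0}$. If $t_0<1$, the
morphism is small and the target is terminal. Then the crepant morphism
from the other side of the wall is small as well, and both morphisms are
isomorphisms over the stable locus. By induction we reach $t_0=1$, which
proves the first two assertions.

Let $s\in\Lambda\cap v^\perp$ be a root, with sign chosen so that
$\la\alpha,s\ra>0$, and let $S$ be semistable of class $s$. By
\eqref{min}, the stable factors of $S$ have classes orthogonal to $v$.
Thus $\Ext^*(S,E)=0$ for every stable $E$ of class $v$, and $\theta(s)$
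vanishes on the stable locus. If $Y$ is terminal, this locus has
complement of codimension at least two in $M'$, so $\theta(s)=0$, which
is absurd. In the absence of such roots we can move $\alpha$ to $v$.
\end{proof}

A \emph{Hilbert--Chow class} is a class $w\in\Lambda$ with $w^2=0$ and
$\la w,v_0\ra=1$.

\begin{lemma}\label{HC}
Let $\sigma$ be as in Lemma \ref{model}. If there is no Hilbert--Chow
class, then stable objects are dense in $M_\sigma(v_0)$. Otherwise
$$v_0=s+gw,\qquad s^2=-2,\qquad w^2=0,\qquad\la s,w\ra=1,$$
where $s,w$ are the classes of stable objects $S,W$. In that case there
are stable objects of class $is+jw$ whenever $i\ge2$ and $j\ge2i$.
\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{CB}. Among the finitely many
Hilbert--Chow classes choose $w$ with $\la\alpha,w\ra$ minimal. Let $u$
be the class of a factor of a polystable object of class $w$. If
$\la w,u\ra<0$, then $u$ is a root. By \eqref{min}, the reflected class
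$w+\la w,u\ra u$ is then a Hilbert--Chow class, contradicting
minimality. Since $w^2=0$, all these pairings vanish. So the quiver is
extended Dynkin, and the dimension vector is its minimal imaginary root.
It has simple representations, which give $W$.

Put $s=v_0-gw$, so that $\la s,v_0\ra=g-2$. We have
$\la\alpha,s\ra>0$. This follows from \eqref{min} if $g\ge3$, and from
minimality if $g=2$, because $w+s$ is then a Hilbert--Chow class.

The stable factors of a semistable object of class $s$ pair
nonnegatively with $w$. So one of them has class $s-r$, where the sum
$r$ of the others is orthogonal to $w$. Then $r^2\le0$ and
$\la r,s\ra=\la r,v_0\ra\ge0$. From $(s-r)^2\ge-2$ we get
$r^2=\la r,s\ra=0$. Hence $r$ is a multiple of $w$, and then $r=0$. This
gives $S$. For the last assertion apply Lemma \ref{CB} to
$S^{\oplus i}\oplus W^{\oplus j}$.
\end{proof}

\section{Proof of Proposition \ref{cover}}\label{scover}

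Write $Y=M_\sigma(v)$ as in Lemma \ref{model}. A singular germ which is
analytically $\qq$-factorial has no small projective resolution. So it
suffices to find $y$ such that every quasi-\'etale cover of $(Y,y)$ has
such singular points arbitrarily near its base point. The local models
in (B2) are cones, so their quasi-\'etale covers can be computed
globally.

\smallskip\noindent\emph{Case 1: there is no Hilbert--Chow class.}
Take $y=E_0^{\oplus m}$ with $E_0$ stable of class $v_0$. The local
model is $\mu^{-1}(0)/\!\!/PGL_m$, where $\mu=\sum_{i=1}^g[A_i,B_i]$ on
$\mathfrak{gl}_m^{2g}$. By \cite{KLS} \S3, the cone $\mu^{-1}(0)$ is a
complete intersection, it is regular in codimension three, and its
nonsimple locus has codimension at least two.

By Grothendieck's purity and parafactoriality theorems, \'etale covers
and line bundles extend from the simple locus to $\mu^{-1}(0)$. This
remains true after base change to the completed local ring of the
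quotient. The cone is contractible, and $PGL_m$ is connected and has no
characters. Hence $(Y,y)$ has no nontrivial quasi-\'etale cover and is
analytically factorial. It is singular, so we are done.

In the other cases we use the objects $S,W$ of Lemma \ref{HC}.

\smallskip\noindent\emph{Case 2: $m\ge3$ and $g\ge3$.}
There is a stable $E$ of class $ms+(mg-1)w$. At $E\oplus W$ the
transversal singularity is the closure of the minimal nilpotent orbit of
$\mathfrak{sl}_m$, and $M'\to Y$ is its small resolution by
$T^*\pp^{m-1}$. But the exceptional locus over a $\qq$-factorial variety
has pure codimension one. So this case does not occur.

\smallskip\noindent\emph{Case 3: $m=2$.}
Here $g\ge3$, and there is a stable $E$ of class $2s+(2g-2)w$. Take
$y=E\oplus W^{\oplus2}$. Up to a smooth factor, the local model is the
ADHM space of rank two and charge two. Its smooth locus is the space of
framed $SU(2)$-instantons, whose fundamental group is $\zz/2$
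\cite{Hur}. So a quasi-\'etale cover has degree at most two. At the
nearby points $E\oplus W\oplus W'$ the transversal singularity is
$\cc^4/(\pm1)^2$. The cover therefore has nontrivial quotient
singularities over these points.

\smallskip\noindent\emph{Case 4: $g=2$.}
Here $m\ge3$, and there is a stable $E$ of class $(m-1)(s+2w)$. Take
$y=E\oplus W^{\oplus2}\oplus S$. Up to a smooth factor, the local model
parametrizes matrices $B_1,B_2\in\mathfrak{gl}_2$, maps
$I:\cc^{m-1}\to\cc^2$ and $J:\cc^2\to\cc^{m-1}$, and a nilpotent
$\nu\in\mathfrak{sl}_2$ with
$$[B_1,B_2]+IJ+\nu=0,$$
modulo $GL_2$. The matrix $\nu$ is the composite of the two arrows
through $S$. Along $\nu=0$ there is generically a transversal $A_1$
singularity. We claim that the generator of its local fundamental group
$\zz/2$ is trivial in the smooth locus of the model. Every
quasi-\'etale cover then has $A_1$ singularities.

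It is enough to use representations supported on a summand
$\cc^2\subset\cc^{m-1}$, so we may take $I,J$ to be square matrices. Let
$U_I$ and $U_J$ be the loci of simple representations with $I$,
respectively $J$, invertible. Setting $I=1$ and solving for $J$ embeds
$U_I$ as an open set in
$$\{(B_1,B_2,\nu):\nu\ne0\}=\cc^8\times(\cc^2-0)/\pm1,
\qquad \nu=z\otimes\det(z,\cdot\,).$$
Its complement is the locus where $J=0$ or both $B_i$ preserve
$\ker\nu$, which has codimension two. So $\pi_1(U_I)=\zz/2$. This group
is generated by the loop in the claim and is detected by the double
cover $z\mapsto\nu$. The same holds for $U_J$.

On $U_I\cap U_J$ the two normalizations differ by conjugation by $JI$.
Hence the two double covers differ by a square root of $\det(JI)$. A
small loop in $U_I$ around a general point of the reduced divisor
$\det J=0$ is therefore trivial in $\pi_1(U_I)$ and nontrivial in
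$\pi_1(U_J)$. This proves the claim and Proposition \ref{cover}.

\section{Proof of Proposition \ref{refl}}\label{srefl}

We first show that $\rho$ is induced by a derived equivalence. For
results of this kind on smooth moduli spaces see \cite{Huy1,Yos}. Let
$\Aut_0(M)$ be the group of birational maps acting trivially on
$H^2(M,\zz)$. They fix an ample class, so they form a finite group of
automorphisms. Such groups are also studied in \cite{DO}.

\begin{lemma}\label{aut0}
The group $\Aut_0(M)$ is trivial if $g\ge3$, and has order at most two
if $g=2$. If $(m,g)=(3,2)$, a nontrivial element has an isolated fixed
point in the smooth locus.
\end{lemma}

\begin{proof}
In a projective locally trivial family over a smooth curve, an element
of $\Aut_0$ extends to nearby fibers by the local Torelli theorem
\cite{BL}. The extension is unique since there are no vector fields, and
it specializes by the Matsusaka--Mumford theorem. The action is locally
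trivial, as one sees by averaging a local lift of a vector field from
the base. By \cite{PR1} Theorem 1.7 and the remarks after it, we may
thus assume $\mathrm{Pic}(X)=\zz H$ and $v=(0,mH,m)$.

An element of $\Aut_0(M)$ preserves the Lagrangian fibration
$M\to|mH|$ and its discriminant, which is the dual variety of $X$. By
biduality it acts on $|mH|$ through $\Aut(X)$. This group is trivial for
$g\ge3$ and is generated by the covering involution of $X\to\pp^2$ for
$g=2$ (\cite{Huy2} Chapter 15).

A symplectic automorphism of finite order which is trivial on the base
translates a smooth fiber by a monodromy invariant class in
$H_1(C,\qq/\zz)$, where $C\in|mH|$. The vanishing cycles are primitive
and generate $H_1(C,\zz)$. So this class is zero by the
Picard--Lefschetz formula, and $\Aut_0(M)$ embeds in $\Aut(X)$.

For $(m,g)=(3,2)$ we argue as in \cite{Car}. The ramification curve is
an isolated fixed point in $|3H|$. Since the involution is symplectic,
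it acts on the smooth fiber over this point with linear part $-1$. Its
fixed points there are isolated in $M$.
\end{proof}

Let $Y=M_\sigma(v)$ be terminal, with charge $Z_{v,h}$. Consider an
isometry $\varphi$ of the Mukai lattice and a sign $\epsilon$ such that
$\varphi$ fixes $v$, while $\epsilon\varphi$ fixes $h$ and acts
trivially on $H^{2,0}$. There is a unique Fourier--Mukai equivalence
$\Phi$ which induces $\varphi$ and preserves $\sigma$. It is covariant
if $\epsilon=1$. If $\epsilon=-1$, it is contravariant and takes phase
$t$ to phase $2-t$.

For $\epsilon=1$ this is \cite{Huy1} \S1: oriented Hodge isometries lift
to equivalences preserving Bridgeland's component, and those acting
trivially on cohomology form its group of deck transformations. For
$\epsilon=-1$ compose with the derived dual, which also preserves the
component (\cite{BM2} \S2).

We call such a $\Phi$ a \emph{symmetry}. It acts symplectically on
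$M_\sigma(v)$ and $M_\sigma(v_0)$, and it acts on the classes
$\theta(x)$ through $\epsilon\varphi$.

\begin{lemma}\label{trace}
Let $\Phi$ be a contravariant symmetry with $\varphi^2=1$. For every
$E$ there is an involution $t_E$ of $\Ext^*(E,\Phi E)$ whose supertrace
is a linear function $L$ of the Mukai vector $v(E)$. In particular
\begin{equation}\label{bound}
|L(v(E))|\le\dim\Ext^*(E,\Phi E).
\end{equation}
If $E$ is stable, $\Phi E\cong E$, and $t_E$ acts on $\Hom(E,\Phi E)$ by
the sign $\eta_E$, then
\begin{equation}\label{fixed}
L(v(E))=\eta_E\bigl(2+\tr(d\Phi\mid\Ext^1(E,E))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Ext^*(E,\Phi E')=\Ext^*(E\boxtimes E',P)$ with $P$ on
$X\times X$. By uniqueness $\Phi^2\cong\mathrm{id}$, so $P$ is invariant
under the exchange of factors. Being simple, it has a
$\zz/2$-linearization, and this defines $t_E$. The Lefschetz--Riemann--Roch
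formula expresses the supertrace as an integral over the diagonal. There
the trace of the exchange on $E\boxtimes E$ is the Adams operation
$\psi^2[E]$, whose Chern character is linear in $v(E)$.

Let $\beta$ generate $\Hom(E\boxtimes E,P)$ and use it to identify
$\Ext^*(E,\Phi E)$ with $\Ext^*(E,E)$. Then $\eta_Et_E$ is the action of
$\Phi$ on morphisms. The form $\beta$ extends along a first order
deformation $\xi$ exactly when
$\beta\circ(\xi\boxtimes1+1\boxtimes\xi)=0$. So
$\eta_Et_E=-d\Phi$ on $\Ext^1$. Finally, $\Phi$ multiplies the Serre
traces $\Ext^2(E,E)\to\cc$ by a constant independent of $E$. This
constant is $1$ because $\Phi$ preserves the Mukai form on
$M_\sigma(v)$. Thus $\eta_Et_E=1$ on $\Hom$ and $\Ext^2$, which gives
\eqref{fixed}.
\end{proof}

\begin{lemma}\label{real}
Every symplectic automorphism $\rho$ of $Y$ fixing $h$ is induced by a
symmetry.
\end{lemma}

\begin{proof}
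By (S2), $\rho$ acts on $v^\perp$ as a locally trivial monodromy
operator. By \cite{OPR}, such an operator acts by $\pm1$ on the
discriminant group. So it is the restriction of some $\epsilon\varphi$
as above, and the corresponding symmetry differs from $\rho$ by an
element of $\Aut_0(M)$. This settles $g\ge3$.

For $g=2$ both signs are available. The two symmetries differ by the
contravariant symmetry $\Phi_0$ with $\varphi=-1$ on $v^\perp$. By Lemma
\ref{aut0}, it suffices to show that $\Phi_0$ acts nontrivially on $Y$.
Otherwise \eqref{fixed} gives $|L(v)|=2m^2+4$. There is no Hilbert--Chow
class $w$, since $v_0-2w$ would be a root orthogonal to $v$. So there is
a stable object of class $v_0$, and \eqref{bound} gives
$|L(v_0)|\le6$. Hence $2m^2+4\le6m$, contradicting $m\ge3$.
\end{proof}

Now let $\rho$ be a reflection acting on $Y$, with a fixed component $F$
of codimension two. Choose $h$ invariant, and let $\Phi$ be a symmetry
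inducing $\rho$. Let $N\subset v^\perp$ be the orthogonal complement of
the $\rho$-invariant classes. It is algebraic and negative definite, and
it has no roots by Lemma \ref{model}.

If we move $h$ slightly among invariant classes, then $\Phi$ still
preserves $\sigma$, and $Y$ undergoes a small modification which does
not affect its stable points. Taking $h$ very general, we may assume
\begin{equation}\label{lambda}
\Lambda_\qq=\qq v\oplus N_\qq .
\end{equation}
Then every invariant divisor is $\qq$-Cartier, so $Y/\rho$ is
$\qq$-factorial.

\begin{lemma}\label{cov}
A reflection is not induced by a covariant symmetry.
\end{lemma}

\begin{proof}
Suppose $\epsilon=1$. Then $N\ne0$, since otherwise
$\Phi\cong\mathrm{id}$. By \eqref{lambda}, the $\varphi$-invariant
classes in $\Lambda$ are proportional to $v$.

If $w\ne w'$ were Hilbert--Chow classes, the inequality
$(w+w')^2v_0^2\le4$ would force $\la w,w'\ra=1$, and $w-w'$ would be a
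root in $N$. So a Hilbert--Chow class would be unique, hence invariant.
Therefore there is none.

We claim that $\la a,b\ra\ge4$ whenever $v=a+b$ in $\Lambda$ with
$\la a,v\ra,\la b,v\ra>0$. If $a^2\le0$, this follows from
$\la a,b\ra=m\la a,v_0\ra-a^2$, and similarly if $b^2\le0$. If
$a^2,b^2\ge2$ and $\la a,b\ra\le3$, then $a^2+b^2\ge10$. This gives
$a^2b^2\ge16>\la a,b\ra^2$, which is impossible.

Let $Y^\circ\subset Y$ be the open set where all stable factors have
classes proportional to $v$. The map $M'\to Y$ is an isomorphism over
$Y^\circ$. At a point of $F-Y^\circ$, the functor $\Phi$ permutes the
$r$ distinct factors nontrivially. If $r\ge3$, the claim and
\eqref{codim} show that the leaf of this point has codimension at least
$2+2r\ge8$. If $r=2$, then $v=n_1(v_1+\varphi v_1)$ and
$(v_1-\varphi v_1)^2\le-4$, so $v^2\ge4v_1^2+4$. The codimension is then
$v^2-2v_1^2-2\ge v^2/2\ge8$. Thus $F-Y^\circ$ has codimension at least
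six in $F$.

Put $2d=\dim M$, let $F'\subset M'$ be the proper transform of $F$, and
consider the polynomial
$$p(y)=\int_{F'}y^{2d-2}\qquad\text{on }H^2(M',\cc).$$
By (S3), its derivatives of order at most $d-3$ vanish on the quadric
$\la y,y\ra=0$. So $p$ is the product of $\la y,y\ra^{d-2}$ and a
quadratic form. Let $y$ be an invariant very ample class on $Y$, and
choose a divisor class $\ell$ with $x=\rho^*\ell-\ell\ne0$. Then
\begin{equation}\label{poly}
p(y+tx)=(1+\lambda t^2)^{d-2}(c_0+c_1t+c_2t^2),\qquad
\lambda=\frac{\la x,x\ra}{\la y,y\ra}\ne0,\quad c_0>0.
\end{equation}

The class $x$ vanishes on $F\cap Y^\circ$, because $\rho$ is the
identity there. A general complete intersection in $F$ of dimension at
most five lies in $Y^\circ$. So the coefficients of $t,\dots,t^5$ in
\eqref{poly} are zero. This forces $c_2=-(d-2)\lambda c_0$. The
coefficient of $t^4$ is then $-\binom{d-1}{2}\lambda^2c_0\ne0$, a
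contradiction.
\end{proof}

So $\Phi$ is contravariant. Applying Lemma \ref{cov} to $\Phi^2$ gives
$\rho^2=1$. Hence $\varphi^2=1$, and $\varphi$ is the identity on
$\Lambda$. At a general point of $F$ the trace of $d\Phi$ is $v^2-2$. By
\eqref{fixed} we get $|L(v)|=v^2$, that is,
\begin{equation}\label{Lv0}
|L(v_0)|=m\,v_0^2 .
\end{equation}

Suppose there is a Hilbert--Chow class, and write $v_0=s+gw$ as in Lemma
\ref{HC}. Then $g\ge3$, since $s\notin N$. Lemma \ref{trace} gives
$L(s)=\pm2$ and $L(w)\in\{0,\pm4\}$. If $E$ is a nonsplit extension of
$S$ by $W$, then $\Hom(E,\Phi E)$ and $\Hom(\Phi E,E)$ have dimension at
most one. As $(s+w)^2=0$, the bound \eqref{bound} gives $|L(s+w)|\le4$,
so $|L(s+w)|=2$. Consequently
$$m(2g-2)\equiv2\pmod4,\qquad m(2g-2)\le2+4(g-1).$$
The congruence makes $m$ odd, and the inequality then contradicts
$g\ge3$.

Hence there is no Hilbert--Chow class, and stable objects $E$ of class
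$v_0$ exist. The dimension of $\Ext^*(E,\Phi E)$ is $v_0^2+4$ if
$\Phi E\cong E$, and $v_0^2$ otherwise. By \eqref{bound} and
\eqref{Lv0}, every such $E$ is fixed and $(m-1)v_0^2\le4$. Therefore
$(m,v_0^2)$ is $(2,4)$ or $(3,2)$.

It remains to determine $N$. Since $\Phi$ is the identity on the stable
locus of $M_\sigma(v_0)$, the classes in $\theta(N_\qq)$ vanish there.
On the smooth variety $M_{\sigma'}(v_0)$ the map $\theta$ is injective
\cite{BM1}. So the rank of $N$ is at most the number of exceptional
divisors of $M_{\sigma'}(v_0)\to M_\sigma(v_0)$. By (S1), these lie over
leaves of codimension two.

A factor of a strictly semistable object of class $v_0$ satisfies
$0<\la v_i,v_0\ra<v_0^2\le4$. By the Hodge index inequality, $v_i^2\le0$
unless $v_0^2=4$, $v_i^2=2$ and $\la v_i,v_0\ra=3$. In that event
$v_0-v_i$ would be a Hilbert--Chow class. So by \eqref{codim} a leaf of
codimension two has type
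\begin{equation}\label{ef}
v_0=e+f,\qquad e^2=f^2=0,\qquad\la e,f\ra=2 .
\end{equation}
This is impossible if $v_0^2=2$. Then $N=0$, and $\rho$ is the unique
nontrivial element of $\Aut_0(M)$.

Let $v_0^2=4$. Then $N\ne0$ by Lemma \ref{aut0}, so a pair \eqref{ef}
exists. For a second pair $\{e',f'\}$, the nonzero classes $e-e'$ and
$e-f'$ are orthogonal to $v$, and their squares add up to $-4$. They
cannot both lie in a negative definite even lattice without roots. So
the pair in $\Lambda$ is unique. It gives one leaf, with transversal
singularity $A_1$, and thus one divisor. Hence $N=\zz(e-f)$, and by
Lemma \ref{aut0} the pair determines $\rho$.

The same argument excludes two reflections in a finite group $G$. Indeed,
both pairs are orthogonal to an invariant ample class on a terminal
$G$-model, and Lemma \ref{model} applies to this class. This proves
Proposition \ref{refl}.

\section{Proof of Proposition \ref{exc}}\label{sexc}

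If $(m,v_0^2)=(3,2)$, then $M/\rho$ has a singular point of type
$\cc^{20}/\pm1$ by Lemma \ref{aut0}. This point survives in every
$\qq$-factorial terminalization, so (S2) excludes a smooth symplectic
model.

Let $(m,v_0^2)=(2,4)$, and keep the notation of section \ref{srefl}.
Neither $e/2$ nor $f/2$ is integral, as there is no Hilbert--Chow class.
So $\Lambda=\zz e\oplus\zz f$, and $v=2e+2f$. The possible classes of
proper stable factors are $e$, $f$, $e+f$, $2e+f$ and $e+2f$. Leaves of
$Y$ with a repeated factor have dimension at most six. The other
singular leaves have types
$$(e+f,e+f),\quad(e,e+2f),\quad(f,2e+f),\quad(e,f,e+f),\quad(e,f,e,f).$$
Apart from loops, the quiver of each is a cycle of $r$ double edges,
where $r\in\{2,3,4\}$ is the number of factors. The leaf with $r=4$ is
nonempty of dimension eight.

Normalize the linearization in Lemma \ref{trace} so that $L(v_0)=8$.
Since $|L(e)|,|L(f)|\le4$, both values are $4$. Hence $L(u)=u^2+4$ for
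each of the five classes above. By Lemma \ref{trace}, every stable
object $E$ in these classes is fixed, with $\eta_E=1$ and $d\Phi=1$.

At a point of one of the listed leaves, $\Phi$ therefore acts on the
Kuranishi space as a symplectic involution. It inverts the torus of
automorphisms and is trivial on the loops. The formal isomorphism in
(B2) can be chosen equivariant for this involution, because the choices
tangent to the identity form a torsor under a pro-unipotent group. Use
the involution to identify opposite $\Ext^1$ spaces. Then, up to a
smooth factor with trivial action, $(Y,\rho)$ is modelled on
$$C_r=\{(a_i,b_i)_{i=1}^r\in(\cc^2\times\cc^2)^r:
\det(a_1,b_1)=\dots=\det(a_r,b_r)\}/\!\!/T,\qquad
\rho:a_i\leftrightarrow b_i .$$
Here $T=\{(t_i):\prod t_i=1\}$ acts by $(t_ia_i,t_i^{-1}b_i)$.

\begin{lemma}\label{cycle}
The variety $C_r/\rho$ has a projective crepant modification $B_r$ with
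a single exceptional divisor, whose negative is relatively ample. The
varieties $B_2$ and $B_3$ are smooth. The variety $B_4$ has one singular
point, where it is isomorphic to the closure $O$ of the minimal
nilpotent orbit of $\mathfrak{so}_8$.
\end{lemma}

\begin{proof}
The functions on $C_r$ are generated by the common determinant $\mu$ and
the components of
$$Q_i=a_ib_i\in S^2\cc^2,\qquad A=a_1\otimes\dots\otimes a_r,\qquad
B=b_1\otimes\dots\otimes b_r .$$
Let $B_r$ be the quotient by $\rho$ of the blow-up of $C_r$ along the
ideal $(\mu,A-B)$. It is covered by the chart of $\mu$ and the charts of
the functions $\kappa=\prod x_i-\prod y_i$, where $x_i=l_i(a_i)$ and
$y_i=l_i(b_i)$ for nonzero linear forms $l_i$.

For the chart of $\kappa$, regard $C_r$ as the reduction of the
cotangent bundle of the space of $(x_i,y_i)$. Put $z_i=x_iy_i$ and
$z_0=\prod x_i+\prod y_i$. The $T$-invariant functions on this space
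form the ring $\cc[z]\oplus\kappa\,\cc[z]$. View the functions on $C_r$
as symmetric polyvector fields. The $\rho$-invariant ones preserve
$\cc[z]$, and the anti-invariant ones take it to $\kappa\,\cc[z]$. So
the ring of the chart is contained in that of $T^*\cc^{r+1}$. The two
rings are equal, because
$$\kappa\,\partial_{z_0}=x_1\partial_{x_1}-y_1\partial_{y_1},\qquad
\kappa\,\partial_{z_i}=\Bigl(\prod_{j\ne i}x_j\Bigr)\partial_{y_i}
-\Bigl(\prod_{j\ne i}y_j\Bigr)\partial_{x_i}.$$
These charts are thus smooth and symplectic. They are permuted
transitively by $SL_2^r$, and in each the exceptional divisor is the
irreducible hypersurface $z_0^2=4z_1\cdots z_r$.

On the chart of $\mu$ put $U=(A-B)/\mu$. Up to nonzero constants,
$\mu^2=\det Q_1$ and $A+B=Q_1U$, where $Q_1$ acts as an element of
$\mathfrak{sl}_2$. So the $Q_i$ and $U$ generate the ring of this chart.
Only the locus $U=0$ is not covered by the previous charts.

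For $r=2$ this locus is empty, since $\det U=-1$. For $r=3$, contracting
$U\otimes U$ in two of the three factors gives the $Q_i$ up to
constants. So the chart is $\cc^8$, with coordinates $U$.

For $r=4$, give $\cc^8=(\cc^2\otimes\cc^2)\oplus(\cc^2\otimes\cc^2)$ the
difference of the two determinant forms. The vectors
$$\xi=(a_1\otimes a_2,\ b_3\otimes b_4),\qquad
\xi'=(b_1\otimes b_2,\ a_3\otimes a_4)$$
span an isotropic plane. Up to constants, the components of
$\xi\wedge\xi'/\mu\in\mathfrak{so}_8$ are $Q_1,\dots,Q_4$ and $U$. So
the chart is a closed subvariety of $O$, and it equals $O$ because both
have dimension ten. The locus $U=0$ consists of multiples of isotropic
planes contained in one summand, and has dimension two.

In each case the locus $U=0$ contains no divisor, and the lemma follows.
\end{proof}

Let $Z\to Y/\rho$ be a $\qq$-factorial terminalization. Since $Y/\rho$
is $\qq$-factorial, the negative of some effective exceptional divisor
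is relatively ample. Over the listed leaves there is locally only one
crepant divisor, so there $Z$ is modelled on $B_r$.

In the stable locus, \eqref{fixed} and $L(v)=16$ show that a fixed
component has dimension $16$ or $0$. So $Z$ has only isolated
singularities over this locus. Over the remaining leaves, the singular
locus of $Z$ has dimension at most six by (S1). We conclude that the
singular locus of $Z$ has dimension eight, and that each of its
eight-dimensional components has generic transversal singularity $O$.

Suppose that $V$ is an orbifold model of $M/\rho$, and let $V'\to V$ be
a $\qq$-factorial terminalization. By (S2), the same description applies
to the singular locus of $V'$. Let $y$ be a general point in the image
of an eight-dimensional component. By (S1), the fiber over $y$ contains
a finite number $k\ge1$ of singular points of $V'$, all of transversal
type $O$.

Blowing up the vertex resolves $O$. The exceptional divisor is the
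Grassmannian of isotropic planes in $\cc^8$. It has discrepancy $4$ and
E-polynomial $(1+q^2)^2(1+q+\dots+q^5)$. Therefore
$$E_{st}(V,y)=k\,\frac{(1+q^2)^2(1+q+\dots+q^5)}{1+q+\dots+q^4}
+\text{polynomial}.$$
This has a pole at every primitive fifth root of unity, which is
impossible at a quotient singularity. Proposition \ref{exc} follows.

\section{Proof of Theorem \ref{main}}\label{smain}

(1) Let $V$ be an orbifold model of $M/G$. Its symplectic form pulls
back to a nonzero multiple of the Mukai form, so $G$ is symplectic.
Choose a terminal symplectic model $Y$ of $M$ on which $G$ acts
regularly. Let $G_1\subset G$ be the normal subgroup generated by the
reflections.

A prime divisor of $V$ has discrepancy zero over $Y/G$. By (S1), its
center has codimension at most two. An inertia group over this divisor
fixes the corresponding center in $Y$ pointwise, so it lies in $G_1$.
Hence the normalization $V_1$ of $V$ in $\cc(M)^{G_1}$ is quasi-\'etale
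over $V$. It is an orbifold model of $M/G_1$, and by purity it is smooth
if $V$ is.

If $G_1=1$, the smooth local covers of $V_1$ contradict Proposition
\ref{cover}. Otherwise Proposition \ref{refl} shows that
$G_1=\{1,\rho\}$ for a reflection $\rho$. By Proposition \ref{exc}, we
have $(m,v_0^2)=(3,2)$ and $V$ is singular. In this case $\rho$ acts
trivially on $H^2(M,\zz)$, which is the stated exception.

(2) Suppose that $V/G$ is birational to $M$. The Mukai form pulls back
to a generically nondegenerate $G$-invariant holomorphic form on $V$. It
is symplectic because $K_V\equiv0$. The equivariant minimal model
program gives a terminal symplectic model $V'$ of $V$ on which $G$ acts
regularly, with $Y=V'/G$ a $\qq$-factorial variety.

Then $Y$ is a symplectic model of $M$, and $V'\to Y$ is quasi-\'etale.
By (S2), a small $\qq$-factorialization of $V'$ is smooth. So every germ
of $Y$ has a quasi-\'etale cover with a small projective resolution,
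contradicting Proposition \ref{cover}. This proves the theorem.

\begin{remark}
Part (2) fails for covers which are not Galois. Let
$\mathrm{Pic}(X)=\zz H$. A general point of the smooth symplectic
variety $M_{(0,mH,1)}$ is a line bundle $\mathcal L$, of a fixed degree
$k$, on a smooth curve in $|mH|$. The map
$\mathcal L\mapsto\mathcal L^{\otimes mH^2}(-kH)$ is a generically
finite dominant rational map to $M_v$ with $v=m(0,H,-mH^2/2)$.
\end{remark}

\end{document}
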